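# Davydov–Yetter cohomology without finiteness or rigidity, absolute Ext, and the small quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faitg, Gainutdinov and Schweigert identified the Davydov–Yetter cohomology of an exact functor between finite tensor categories with a relative Ext group. We extend this to every linear monoidal functor. The centralizer of the functor has to be enlarged, and we show that this is unavoidable. In the finite case, their isomorphism is the bottom row of a spectral sequence converging to absolute Ext. We use this sequence to compute Davydov–Yetter cohomology in all degrees for a class of factorizable categories that includes $u_q(\mathfrak{sl}_2)$-mod. The resulting algebras are not finitely generated.

## 1. Introduction

Let $F:\mathcal C\to\mathcal D$ be a $k$-linear strong monoidal functor. We suppress coherence isomorphisms. In Sections 1 and 2 we often write $\otimes$ as juxtaposition and $X$ for $F(X)$.

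The centralizer $\mathcal Z(F)$ consists of objects $V\in\mathcal D$ with natural isomorphisms $\rho^V_X:VX\to XV$, for $X\in\mathcal C$, satisfying $\rho_{XY}=(X\rho_Y)\circ(\rho_XY)$. For $V,W\in\mathcal Z(F)$, a Davydov–Yetter (DY) $n$-cochain is a natural transformation $f:VX_1\cdots X_n\to X_1\cdots X_nW$. The differential is

$$
\begin{aligned}
(\delta f)_{X_1,\dots,X_{n+1}}={}&(X_1f_{X_2,\dots,X_{n+1}})\circ(\rho^V_{X_1}X_2\cdots X_{n+1})+\sum_{i=1}^n(-1)^if_{\dots,X_iX_{i+1},\dots}\\
&+(-1)^{n+1}(X_1\cdots X_n\rho^W_{X_{n+1}})\circ(f_{X_1,\dots,X_n}X_{n+1}).
\end{aligned}\tag{1}
$$

The cohomology is $H^n_{\rm DY}(F;V,W)$. We put $H^n_{\rm DY}(\mathcal C)=H^n_{\rm DY}(\mathrm{Id}_{\mathcal C};\mathbf 1,\mathbf 1)$.

A *resolvent pair* is an exact faithful functor $U$ between abelian categories together with a left adjoint. Its relative Ext groups are the Yoneda Ext groups formed from $U$-split exact sequences [ML].

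### Previous results

Building on [GHS], the main theorem of [FGS] states that

$$H^n_{\rm DY}(F;V,W)\cong \operatorname{Ext}^n_{\mathcal Z(F),\mathcal D}(V,W)\tag{2}$$

when $F$ is an exact tensor functor between finite tensor categories.

The strongest later version I know is [FGS2, §3.2], which is applied to module categories in [FGSW]. It allows $F$ to be right exact and $\mathcal D$ to be abelian with right exact tensor product. It still requires $\mathcal C$ to be finite and rigid. Earlier, Yetter [Y] described deformation cohomology, under suitable conditions, by derived functors on a different category, that of bimodules over $F$.

Complete computations for bosonized exterior algebras and Taft algebras appear in [GHS, FGS]. In both cases the cohomology is finitely generated and concentrated in even degrees. For $u_q(\mathfrak{sl}_2)$ with $q$ of odd order, [FGS] proves $H^1_{\rm DY}=H^2_{\rm DY}=0$. It also finds $\dim H^3_{\rm DY}=1$ by computer when $q^3=1$. I know of no further results for this example.

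### New results

**Theorem A.** *Let $k$ be a commutative ring, and let $F:\mathcal C\to\mathcal D$ be any $k$-linear strong monoidal functor between small $k$-linear monoidal categories. There are an explicit resolvent pair $\mathcal T(F)\rightleftarrows\mathcal T_0$ and a fully faithful functor $h:\mathcal Z(F)\to\mathcal T(F)$ such that*

$$H^n_{\rm DY}(F;V,W)\cong\operatorname{Ext}^n_{\mathcal T(F),\mathcal T_0}(h_V,h_W)\qquad\text{for all }n\ge 0.$$

*Under the hypotheses of [FGS], $h$ preserves relative Ext, which recovers (2). Without rigidity, (2) itself can fail, even for the identity functor of a finite semisimple category.*

In the finite case, let $L$ be the left adjoint of the forgetful functor $U:\mathcal Z(F)\to\mathcal D$, and put $T=UL$.

**Theorem B.** *Let $F$ be an exact tensor functor between finite tensor categories over an algebraically closed field. There is a first-quadrant spectral sequence*

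$$E_1^{p,q}=\operatorname{Ext}^q_{\mathcal D}(T^pV,W)\ \Longrightarrow\ \operatorname{Ext}^{p+q}_{\mathcal Z(F)}(V,W),\qquad E_2^{p,0}=H^p_{\rm DY}(F;V,W).$$

*Its edge map is the comparison map from relative to absolute Ext. This map is an isomorphism if $V$ or $W$ is projective in $\mathcal D$. In characteristic zero it is injective on $H^2_{\rm DY}(F;\mathbf 1,\mathbf 1)$.*

The construction in Theorem B is the standard descent spectral sequence. Most of the work in this paper goes into evaluating it. Put

$$B_d=\Lambda(k^d)\rtimes\mathbb Z/2,\qquad s_n=\binom{n+d-1}{d-1}.$$

The *principal block* of a finite tensor category is the block containing $\mathbf 1$.

**Theorem C.** *Let $k$ be algebraically closed of characteristic zero. Let $\mathcal C$ be a factorizable braided finite tensor category whose principal block is equivalent, as a linear category, to $B_d$-mod with $d\ge2$ even. Then $H^0_{\rm DY}(\mathcal C)=k$, $H^1_{\rm DY}(\mathcal C)=0$, and for every $m\ge1$,*

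$$H^{2m}_{\rm DY}(\mathcal C)=0,\qquad \dim H^{2m+1}_{\rm DY}(\mathcal C)=\Big(\sum_{i=1}^{m}s_{2i-1}\,s_{2m+1-2i}\Big)-s_{2m}.$$

*All products of classes of positive degree vanish, and the algebra $H^\bullet_{\rm DY}(\mathcal C)$ is not finitely generated.*

So the analogue for DY cohomology of the Etingof–Ostrik finite generation conjecture [EO] is false.

**Corollary D.** *Let $q\in\mathbb C$ be a root of unity of odd order at least $3$. For every $m\ge1$,*

$$H^{2m}_{\rm DY}(u_q(\mathfrak{sl}_2)\text{-mod})=0,\qquad \dim H^{2m+1}_{\rm DY}(u_q(\mathfrak{sl}_2)\text{-mod})=4\binom{m+2}{3}-(2m+1).$$

The dimensions in degrees $3,5,7,9$ are $1,11,33,71$. The first agrees with the computer calculation in [FGS]. Section 5 lists further examples.

## 2. Proof of Theorem A

We use a two-sided form of Tambara modules [T]. The coinduction formula below is that of Pastro and Street [PS].

### The resolvent pair

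An object of $\mathcal T_0$ is a bilinear functor $Q:\mathcal D^{\rm op}\times\mathcal D\to k\text{-Mod}$ with linear maps

$$Q(a,b)\to Q(ca,cb),\qquad m\mapsto c\cdot m\qquad(c\in\mathcal D).$$

These maps are natural in $a,b$ and satisfy $\mathbf 1\cdot m=m$ and $c\cdot(c'\cdot m)=(cc')\cdot m$. They are also dinatural in $c$, meaning that $Q(1,gb)(c\cdot m)=Q(ga,1)(c'\cdot m)$ for $g:c\to c'$.

An object of $\mathcal T(F)$ has, in addition, maps

$$Q(a,b)\to Q(aX,bX),\qquad m\mapsto m\cdot X\qquad(X\in\mathcal C).$$

They satisfy the mirror-image axioms and $(c\cdot m)\cdot X=c\cdot(m\cdot X)$. In both categories, morphisms are the natural transformations that commute with the operations.

Both structures are families of $k$-modules indexed by pairs $(a,b)$, with linear operations subject to linear relations. Hence both categories are module categories over small linear categories. The forgetful functor $U:\mathcal T(F)\to\mathcal T_0$ is restriction along a functor that is the identity on objects. It is therefore exact and faithful and has a left adjoint.

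It also has a right adjoint $\Theta$, given by dinatural families:

$$\Theta Q(a,b)=\int_{X\in\mathcal C}Q(aX,bX),\qquad (c\cdot m)_X=c\cdot m_X,\qquad (m\cdot Y)_X=m_{YX}.$$

Indeed, a morphism $\varphi:UM\to Q$ corresponds to $m\mapsto(\varphi(m\cdot X))_X$. The inverse correspondence takes the component at $X=\mathbf 1$.

### The embedding

For $V\in\mathcal D$ put $h_V(a,b)=\mathcal D(a,bV)$, with $c\cdot f=\mathrm{id}_c\otimes f$. If $V\in\mathcal Z(F)$, also put

$$f\cdot X=(b\rho^V_X)\circ(fX).$$

The half-braiding axioms make $h_V$ an object of $\mathcal T(F)$.

Evaluation at $\mathrm{id}_V\in h_V(V,\mathbf 1)$ gives a bijection

$$\operatorname{Hom}_{\mathcal T_0}(h_V,Q)\cong Q(V,\mathbf 1).\tag{3}$$

It is injective because every $f:a\to bV$ equals $h_V(f,1)(b\cdot\mathrm{id}_V)$. For surjectivity, take $m\in Q(V,\mathbf 1)$ and send $f$ to $Q(f,1)(b\cdot m)$. This assignment is natural in $a$ and commutes with the left operations. It is natural in $b$ by dinaturality.

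### The cochain complex

Let $G=\Theta U$, a monad on $\mathcal T(F)$ with unit $\eta$. The standard complex

$$0\to h_W\to Gh_W\to G^2h_W\to\cdots$$

is $U$-split exact. The functors $\operatorname{Hom}(-,\Theta Q)=\operatorname{Hom}(U-,Q)$ are exact on $U$-split sequences. So this is a relatively injective resolution, and it computes relative Ext.

An element of $G^{n+1}h_W(a,b)$ is a natural family

$$m_{X_0,\dots,X_n}:aX_0\cdots X_n\to bX_0\cdots X_nW.$$

For $0\le i\le n$, the coface $G^i\eta G^{n+1-i}$ sends it to the family $m_{X_0,\dots,X_iX_{i+1},\dots,X_{n+1}}$. The last coface sends it to $m_{X_0,\dots,X_n}\cdot X_{n+1}$.

By adjunction and (3),

$$\operatorname{Hom}_{\mathcal T(F)}(h_V,G^{n+1}h_W)\cong G^nh_W(V,\mathbf 1)=C^n_{\rm DY}(F;V,W).$$

Explicitly, a morphism $\varphi$ corresponds to $f_{X_1,\dots,X_n}=m_{\mathbf 1,X_1,\dots,X_n}$, where $m=\varphi(\mathrm{id}_V)$. In $h_V$ we have

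$$\mathrm{id}_V\cdot X_0=\rho^V_{X_0}=h_V(\rho^V_{X_0},1)(X_0\cdot\mathrm{id}_V).$$

Apply $\varphi$ and take the component at $(\mathbf 1,X_1,\dots,X_n)$. This gives

$$m_{X_0,\dots,X_n}=(X_0f_{X_1,\dots,X_n})\circ(\rho^V_{X_0}X_1\cdots X_n).$$

Now evaluate the cofaces at $X_0=\mathbf 1$. By the last formula, coface $0$ gives the first term of (1). Cofaces $1,\dots,n$ give the middle terms, and coface $n+1$ gives the last term. This proves the isomorphism in Theorem A. In degree zero it says that $h$ is fully faithful.

### Recovering (2)

Under the hypotheses of [FGS], the functor $\mathcal Z(F)\to\mathcal D$ has the right adjoint $J(W)=\int_X XWX^*$. This is dual to the coend formula in [FGS, §4.1]. Since $b\otimes-$ preserves ends,

$$h_{J(W)}(a,b)=\int_X\mathcal D(a,bXWX^*)\cong\int_X\mathcal D(aX,bXW)=\Theta h_W(a,b).$$

This bijection is the morphism $h_{J(W)}\to\Theta h_W$ adjoint to the counit $J(W)\to W$. So $h$ carries the standard relatively injective resolution in $\mathcal Z(F)$ to a relatively injective resolution in $\mathcal T(F)$. Being fully faithful, it preserves relative Ext.

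### The enlargement is necessary

Let $k$ be a field. Let $\mathcal C$ be semisimple with simple objects $\mathbf 1,x,y$ of degrees $0,1,2$, and put

$$x\otimes x=y\oplus y,\qquad x\otimes y=y\otimes x=y\otimes y=0.$$

All triple products of non-unit simple objects vanish, so the unit constraints determine an associator.

Take $F=\mathrm{Id}$ and use normalized cochains, those that vanish when an argument is $\mathbf 1$. Then $C^1=k^2$, $C^2=\operatorname{End}(y\oplus y)$ and $C^3=0$. Since $(\delta f)_{x,x}=(2f_x-f_y)\,\mathrm{id}$, we get $\dim H^2_{\rm DY}(\mathcal C)=3$.

Half-braidings preserve degrees, so the objects of degree zero form a direct factor of $\mathcal Z(\mathcal C)$. Such an object is a vector space with an automorphism $\rho_x$, and $\rho_y=\rho_x^2$ is forced. This factor is the category of finite-dimensional $k[z^{\pm1}]$-modules, which is hereditary. All exact sequences split in $\mathcal C$, so the relative Yoneda group $\operatorname{Ext}^2(\mathbf 1,\mathbf 1)$ is zero. Thus (2) fails. ∎

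## 3. Proof of Theorem B

We use three facts about finite tensor categories.

* Projective and injective objects coincide [EGNO, Prop. 6.1.3].
* The forgetful functor $\mathcal Z(\mathcal D)\to\mathcal D$ is surjective [EGNO, Cor. 7.13.11].
* Surjective tensor functors preserve projectives [EGNO, Thm. 6.1.16].

The category $\mathcal Z(F)$ is a finite tensor category [FGS, §4.1], and $\mathcal Z(\mathcal D)\to\mathcal D$ factors through $U$. So $U$ preserves injectives. Hence $L$ is exact and

$$\operatorname{Ext}^q_{\mathcal Z(F)}(LX,W)\cong\operatorname{Ext}^q_{\mathcal D}(X,UW).\tag{4}$$

Take a relatively projective resolution $P_\bullet\to V$ and an injective resolution $W\to I^\bullet$. Since $P_\bullet\to V$ is exact, the double complex $\operatorname{Hom}(P_\bullet,I^\bullet)$ computes $\operatorname{Ext}_{\mathcal Z(F)}(V,W)$. Filtering by the first degree gives

$$E_1^{p,q}=\operatorname{Ext}^q_{\mathcal Z(F)}(P_p,W).$$

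Relatively projective resolutions are unique up to homotopy, so the sequence is independent of $P_\bullet$ from $E_2$ on. The bottom row of $E_2$ is relative Ext, which is DY cohomology by (2). The edge map is the comparison map.

The bar resolution has $P_p=LT^pV$, so (4) gives the stated $E_1$. If $V$ or $W$ is projective in $\mathcal D$, the rows $q>0$ vanish, because $T$ preserves projectives and projectives are injective.

The kernel of the edge map in degree two is a quotient of $E_2^{0,1}\subset\operatorname{Ext}^1_{\mathcal D}(V,W)$. For $V=W=\mathbf 1$ in characteristic zero, this group vanishes [EGNO, Thm. 4.4.1]. ∎

## 4. Proof of Theorem C

We take $F=\mathrm{Id}$ and $V=W=\mathbf 1$ in Theorem B. We compute the rows $q>0$ and show that the edge map vanishes in positive degrees. Together with the abutment, this determines the bottom row.

### 4.1. Notation and localization

Write $\mathcal Z=\mathcal Z(\mathcal C)$. Factorizability means that the canonical functor $\mathcal C\boxtimes\mathcal C^{\rm rev}\to\mathcal Z$ is an equivalence (see [Sh]). Under it, $U(X\boxtimes Y)=X\otimes Y$. The tensor functor $\iota(X)=X\boxtimes\mathbf 1$ satisfies $U\iota=\mathrm{Id}$.

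The principal block $\mathcal B$ of $\mathcal C$ has two simple objects, $\mathbf 1$ and $S$. Duality preserves $\mathcal B$, so $S^*\cong S$. Put $c=2^{d-1}$. We need two elementary properties of $B_d$.

**(B1)** For simple $X,Y\in\mathcal B$, the space $\operatorname{Ext}^\bullet(X,Y)$ is the even part of $k[v_1,\dots,v_d]$ if $X=Y$, and the odd part otherwise. Here $\deg v_i=1$, and composition is multiplication.

This follows by taking $\mathbb Z/2$-invariants in Ext over the exterior algebra.

**(B2)** All four Cartan numbers of $B_d$ equal $c$. The algebra is symmetric, and its centre has dimension $c+1$.

To see this, write elements as $a+bg$ with $a,b\in\Lambda(k^d)$ and $g$ the generator of $\mathbb Z/2$. The Cartan numbers are the dimensions of the even and odd parts of $\Lambda(k^d)$. Since $d$ is even, the top coefficient of $b$ is a nondegenerate trace, and the centre is $\Lambda^{\rm even}\oplus\Lambda^dg$.

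By (B1) and the Künneth formula,

$$H:=\operatorname{Ext}^\bullet_{\mathcal C}(\mathbf 1,\mathbf 1)=k[v_1,\dots,v_d]^{\rm even},\qquad R:=\operatorname{Ext}^\bullet_{\mathcal Z}(\mathbf 1,\mathbf 1)=H\otimes H.$$

The map $R\to H$ induced by $U$ is multiplication.

We use an elementary form of central localization (cf. [Ba]). Let $\mathcal A$ be $\mathcal C$ or $\mathcal Z$. The evenly graded ring $\operatorname{Ext}^\bullet_{\mathcal A}(\mathbf 1,\mathbf 1)$ acts by tensoring on the graded Hom spaces of $D^b(\mathcal A)$. Composition is bilinear for this action. So is the tensor product, because $\mathcal A$ is braided.

A homogeneous element $z$ therefore defines an additive monoidal category $D^b(\mathcal A)[z^{-1}]$. It has the same objects as $D^b(\mathcal A)$ and graded Hom spaces $\operatorname{Hom}^\bullet(X,Y)[z^{-1}]$. Triangles of $D^b(\mathcal A)$ give long exact sequences of these spaces.

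Let $K(z)$ be the fibre of $z:\mathbf 1\to\mathbf 1[\deg z]$, and put $K(z_1,\dots,z_r)=\bigotimes_iK(z_i)$. This object lies in the triangulated subcategory generated by $\mathbf 1$ and has a canonical map $e$ to $\mathbf 1$. Induction with the triangles $X\otimes K(z)\to X\to X[\deg z]$ proves the following.

**(K)** If $z_1,\dots,z_r$ is a regular sequence on $M=\operatorname{Hom}^\bullet(\mathbf 1,Y)$, then $e$ induces an isomorphism
$$M/(z_1,\dots,z_r)M\cong\operatorname{Hom}^\bullet(K(z_1,\dots,z_r),Y).$$
The same holds for localized Hom spaces.

### 4.2. The induced unit

**Lemma 1.**

(a) *The morphism $v_i:\mathbf 1\to S[1]$ is invertible in $D^b(\mathcal C)[v_i^{-2}]$.*

(b) *We have $S\otimes S\cong\mathbf 1\oplus Q$, with $Q$ projective and $\operatorname{Hom}(\mathbf 1,Q)=\operatorname{Hom}(Q,\mathbf 1)=0$.*

*Proof.* (a) For $z\in H$ we have $(z\cdot\mathrm{id}_S)\circ v_i=v_i\circ z$. The polynomial ring is a domain, so $z\cdot\mathrm{id}_S$ is the polynomial $z$ in the description (B1). The two composites of $v_i\in\operatorname{Ext}^1(\mathbf 1,S)$ and $v_i\in\operatorname{Ext}^1(S,\mathbf 1)$ are therefore $v_i^2\cdot\mathrm{id}$.

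(b) Let $Q$ be the cokernel of the monomorphism $\mathrm{coev}:\mathbf 1\to S\otimes S^*$. By (a), $S$ is an invertible object in each $D^b(\mathcal C)[v_i^{-2}]$, so $\mathrm{coev}$ is an isomorphism there. Hence there is $N\ge1$ with $v_i^{2N}\cdot\mathrm{id}_Q=0$ for all $i$.

Put $Y=K(v_1^{2N},\dots,v_d^{2N})$. Then $Q\otimes Y$ is a direct sum of $2^d$ shifts of $Q$. By (K),

$$\operatorname{Hom}^\bullet(Y,\mathbf 1\oplus S)=k[v_1,\dots,v_d]/(v_1^{2N},\dots,v_d^{2N}),$$

which is finite-dimensional. So the minimal projective resolution of $Y\in D^b(\mathcal B)$ is bounded.

Projectives form a tensor ideal, so $Q\otimes Y$ has a bounded projective resolution, and hence so does $Q$. Since projectives are injective, $Q$ is projective and the sequence splits. The last assertion holds because $\operatorname{Hom}(\mathbf 1,S\otimes S)$ and $\operatorname{Hom}(S\otimes S,\mathbf 1)$ are one-dimensional. ∎

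Let $\mathsf B$ be the component of $L(\mathbf 1)$ in the direct factor $\mathcal B\boxtimes\mathcal B$ of $\mathcal Z$. For $u_q(\mathfrak{sl}_2)$, the next lemma can be compared with Ostrik's decomposition of the adjoint representation [O].

**Lemma 2.** *$U\mathsf B$ is the direct sum of $\mathbf 1^{\oplus c}\oplus S^{\oplus c}$ and a projective object.*

*Proof.* Write $\mathcal C=A$-mod, with $A=B_d\times A'$ basic. Identify $\mathcal Z$ with the category of $A$-bimodules by $X\boxtimes Y\mapsto\operatorname{Hom}_k(X^*,Y)$. Put $DA=\operatorname{Hom}_k(A,k)$.

In a braided category, left and right duals are naturally isomorphic. We therefore have natural isomorphisms

$$\operatorname{Hom}(\mathbf 1,X\otimes Y)\cong\operatorname{Hom}_A(X^*,Y)\cong\operatorname{Hom}_{A\text{-}A}(A,\operatorname{Hom}_k(X^*,Y)),$$

$$\operatorname{Hom}(X\otimes Y,\mathbf 1)\cong\operatorname{Hom}_A(Y,X^*)\cong\operatorname{Hom}_{A\text{-}A}(\operatorname{Hom}_k(X^*,Y),DA).$$

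By the universal property of the Deligne product, $L(\mathbf 1)\cong A$ and $J(\mathbf 1)\cong DA$, where $J$ is the right adjoint of $U$. Thus $\mathsf B$ is the bimodule $B_d$. Adjunction and (B2) give

$$\dim\operatorname{Hom}(\mathbf 1,U\mathsf B)=\dim\operatorname{Hom}(U\mathsf B,\mathbf 1)=c+1.\tag{5}$$

Let $P$ be the projective cover of $\mathbf 1$. The bimodule map

$$B_d\to\operatorname{End}_k(P)\to DA,\qquad a\mapsto\big(b\mapsto\operatorname{tr}_P(ab)\big),$$

is nonzero in characteristic zero. Its adjoint $U\mathsf B\to\mathbf 1$ is therefore nonzero, and it factors through the projective object $P^*\otimes P$. It lifts to a map $U\mathsf B\to P$, which must be surjective. So $P$ is a summand of $U\mathsf B$.

By (B2), each of the four simple objects of $\mathcal B\boxtimes\mathcal B$ occurs $c$ times in $\mathsf B$. Hence $U\mathsf B$ is filtered by $c$ copies of $\mathbf 1$, $2c$ copies of $S$, and $c$ copies of $\mathbf 1\oplus Q$. The copies of $Q$ split off because they are projective and injective. By Lemma 1(b), $P$ is not a summand of $Q$. Therefore

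$$U\mathsf B\cong M\oplus P\oplus Q^{\oplus c},$$

where $M$ has $c$ composition factors $\mathbf 1$, $c$ composition factors $S$, and no others.

The top and socle of $P$ are both $\mathbf 1$. So (5) gives $\dim\operatorname{Hom}(\mathbf 1,M)=\dim\operatorname{Hom}(M,\mathbf 1)=c$. Thus $\mathbf 1^{\oplus c}$ is both a subobject and a quotient of $M$. The kernel of the quotient map has only factors $S$, so it is a complement to the subobject. It is semisimple because $\operatorname{Ext}^1(S,S)=0$. ∎

### 4.3. The induced unit is locally a Koszul object

Put

$$t=v_1^2,\qquad y_i=v_1v_i,\qquad \tau=t\otimes t,\qquad x_i=y_i\otimes1-1\otimes y_i\in R.$$

Then

$$O:=H[t^{-1}]=k[y_1^{\pm1},y_2,\dots,y_d],\qquad R':=R[\tau^{-1}]=O\otimes O.$$

Identifying $O$ with $O\otimes1$, we have $R'=O[x_1,\dots,x_d][(t-x_1)^{-1}]$. In particular, the $x_i$ form a regular sequence in $R'$. They generate the kernel $I$ of the multiplication map $R'\to O$.

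Write $[X,Y]=\operatorname{Hom}^\bullet_{D^b(\mathcal Z)}(X,Y)[\tau^{-1}]$. Adjunction gives

$$[LX,Y]\cong\operatorname{Hom}^\bullet_{D^b(\mathcal C)}(X,UY)[t^{-1}],\tag{6}$$

with $R'$ acting through $O$.

Let $K_i=K(x_i)$, with canonical map $e_i:K_i\to\mathbf 1$, and let $K=\bigotimes_iK_i$. Let $\varepsilon:\mathsf B\to\mathbf 1$ be the restriction of the counit.

**Lemma 3.** *$\mathsf B\cong K$ in $D^b(\mathcal Z)[\tau^{-1}]$.*

*Proof.* Since $U(x_i)=0$, each $U(e_i)$ has a section. The tensor product of these sections is adjoint to a map $L(\mathbf 1)\to K$. Its restriction $\gamma:\mathsf B\to K$ satisfies $e\gamma=\varepsilon$.

By (K), $[K,\mathbf 1]\cong R'/I$ with generator $e$. By (6), $[\mathsf B,\mathbf 1]=[L(\mathbf 1),\mathbf 1]\cong R'/I$ with generator $\varepsilon$. So the cone $Y$ of $\gamma$ satisfies $[Y,\mathbf 1]=0$.

By Lemma 1(a), each simple object of $\mathcal B\boxtimes\mathcal B$ becomes a shift of $\mathbf 1$ after inverting $\tau$. Since $Y\in D^b(\mathcal B\boxtimes\mathcal B)$, the long exact sequences give $[Y,Y]=0$. Hence $[X,Y]=0$ for all $X$, and $\gamma$ becomes invertible. ∎

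### 4.4. The higher rows

**Proposition 4.** *For $q>0$, $\dim E_2^{p,q}$ equals $s_ps_q$ if $p+q$ is even, and is zero otherwise.*

*Proof.*

*Step 1: a resolution.* Put $P_p=\mathsf B^{\otimes(p+1)}$. The differential is the alternating sum of the maps that apply $\varepsilon$ to one factor.

The counit $L(\mathbf 1)\to\mathbf 1$ is $U$-split and vanishes on the other block components. So $U\varepsilon$ has a section. Inserting this section in the first factor contracts $U(P_\bullet\to\mathbf 1)$.

For $Y\in\mathcal Z$ one has $L(\mathbf 1)\otimes Y\cong L(UY)$ [FGS, Prop. 4.4]. Hence $P_p$ is a summand of $L((U\mathsf B)^{\otimes p})$. So $P_\bullet$ is a relatively projective resolution of $\mathbf 1$, and $R$ acts on $\operatorname{Ext}^\bullet_{\mathcal Z}(P_p,\mathbf 1)$ through $H$.

*Step 2: the form of the rows.* Let $\Phi:\mathcal Z\to\mathcal C$ be left adjoint to the exact functor $\iota$. Since $U\iota=\mathrm{Id}$, we have $\Phi L\cong\mathrm{Id}$. For relatively projective $P'\in\mathcal Z$, consider the natural map

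$$\operatorname{Ext}^q_{\mathcal C}(\Phi P',Y)\to\operatorname{Ext}^q_{\mathcal Z}(P',\iota Y).$$

It is a morphism of $\delta$-functors in $Y$, and it is bijective for $q=0$. For $q>0$ and $Y$ injective, both sides vanish, by (4). So it is an isomorphism. Therefore

$$E_2^{p,q}=H^p\big(\operatorname{Ext}^q_{\mathcal C}(\Phi P_\bullet,\mathbf 1)\big),$$

compatibly with the action of $H$.

The object $\Phi P_p$ is a summand of $(U\mathsf B)^{\otimes p}$. By Lemmas 1 and 2, it is a direct sum of copies of $\mathbf 1$, copies of $S$, and a projective.

In the stable category of $\mathcal C$, the direct sums of copies of $\mathbf 1$ and $S$ form a semisimple full subcategory. There, $\Phi P_\bullet$ is the sum of a contractible complex and a complex with zero differential. Write the terms of the latter as $\mathbf 1^{\oplus a_p}\oplus S^{\oplus b_p}$. Positive-degree Ext factors through the stable category, so

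$$\bigoplus_{q>0}E_2^{p,q}\cong\operatorname{Ext}^{>0}_{\mathcal C}(\mathbf 1^{\oplus a_p}\oplus S^{\oplus b_p},\mathbf 1)\tag{7}$$

as graded $H$-modules. Inverting $t$, we find that $H^p([P_\bullet,\mathbf 1])$ is a free $O$-module. Its even part has rank $a_p$ and its odd part has rank $b_p$.

*Step 3: the multiplicities.* Consider the triangle $\mathbf 1[1]\xrightarrow{j_i}K_i\xrightarrow{e_i}\mathbf 1\to\mathbf 1[2]$. It gives a complex in the additive category $D^b(\mathcal Z)$,

$$\cdots\to K_i[2]\to K_i[1]\to K_i\xrightarrow{e_i}\mathbf 1,$$

whose other differentials are the shifts of $j_i\circ e_i[1]$. The triangle splits under $U$, so this complex becomes contractible under $U$.

Tensor the $d$ unaugmented complexes together. We obtain an augmented complex $N_\bullet\to\mathbf 1$ which also becomes contractible under $U$, and

$$N_p\cong K[p]^{\oplus s_p}.$$

By (6), both $P_\bullet\to\mathbf 1$ and $N_\bullet\to\mathbf 1$ become exact under $[LX,-]$ for every $X\in D^b(\mathcal C)$. In the localized category, every $P_p$ and every $N_p$ is a summand of some $LX$, by Step 1 and Lemma 3. The usual comparison argument for projective resolutions now shows that $P_\bullet$ and $N_\bullet$ are homotopy equivalent in that category.

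The module $[N_p,\mathbf 1]$ is free of rank $s_p$ over $O$ and lies in degrees congruent to $p$ modulo $2$. The differentials of $[N_\bullet,\mathbf 1]$ preserve this degree, so they vanish.

Hence $(a_p,b_p)=(s_p,0)$ for even $p$, and $(a_p,b_p)=(0,s_p)$ for odd $p$. The proposition follows from (7) and (B1). ∎

### 4.5. The edge map

**Proposition 5.** *For $n>0$, the edge map $H^n_{\rm DY}(\mathcal C)\to R_n$ is zero.*

*Proof.* Let $f$ be in the image. It is represented by a $U$-split $n$-fold extension. Breaking this into short exact sequences, we write $f=\phi_n\circ\dots\circ\phi_1$ in $D^b(\mathcal Z)$, with $U\phi_j=0$ for all $j$. By (6) and Lemma 3, $[K,\phi_j]=0$.

Say that an object *has $n$ layers* if it is an $n$-step iterated extension of finite sums of shifts of $K$. We claim that if $Y$ has $n$ layers, then

$$[Y,\phi_n\circ\dots\circ\phi_1]=0.$$

This is the standard ghost lemma (see [Ch]). To prove it, take a triangle $Y_1\to Y\to Y'$ in which $Y_1$ has one layer and $Y'$ has $n-1$ layers. Let $u$ be a localized map from $Y$ to the source of $\phi_1$. Then $\phi_1u$ vanishes on $Y_1$, so it factors through $Y'$. The claim follows by induction.

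By the octahedral axiom, $K(x_i^{r})$ is an $r$-step iterated extension of shifts of $K_i$. It can therefore be represented by a bounded complex with an $r$-step filtration whose subquotients represent those shifts.

Tensor these filtered complexes and take the total filtration. Since $\otimes$ is biexact, $K(x_1^{r_1},\dots,x_d^{r_d})$ has $1+\sum_i(r_i-1)$ layers. By the claim and (K), $f$ annihilates $R'/(x_1^{r_1},\dots,x_d^{r_d})$ whenever $r_i\ge1$ and $\sum_i(r_i-1)=n-1$. Thus

$$f\in\bigcap_{\sum(r_i-1)=n-1}(x_1^{r_1},\dots,x_d^{r_d})=I^n.$$

The equality is an identity of monomial ideals in $O[x_1,\dots,x_d]$, and it is preserved by localization.

Now regard $R$ as the ring of polynomials in $v=(v_i)$ and $w=(w_i)$ that are even in $v$ and even in $w$. Let $\mathfrak d\subset k[v,w]$ be the ideal generated by the $v_i-w_i$.

Each $x_i$ lies in $\mathfrak d$, so $\tau^Nf\in\mathfrak d^n$ for some $N$. The ideal $\mathfrak d$ is generated by linear forms, so $\mathfrak d^n$ is $\mathfrak d$-primary. Since $\tau\notin\mathfrak d$, we get $f\in\mathfrak d^n$.

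As $f$ is homogeneous of degree $n$, it follows that $f=\psi(v-w)$ for a form $\psi$ of degree $n$. Evenness in $w$ gives $\psi(v-w)=\psi(v+w)$. Setting $w=v$ gives $\psi(2v)=\psi(0)=0$. Hence $f=0$. ∎

### 4.6. Conclusion

By Proposition 4, the rows $q>0$ vanish in odd total degree. So every nonzero differential $d_r$, $r\ge2$, goes from a term of even total degree to a bottom-row term of odd degree.

It follows that $H^{2m}_{\rm DY}(\mathcal C)=E_\infty^{2m,0}$ embeds in $R_{2m}$ by the edge map. By Proposition 5, it vanishes for $m\ge1$. Also $H^0_{\rm DY}=k$, and $H^1_{\rm DY}\subset R_1=0$.

Since $R_{2m+1}=0$, the term $E_2^{2m+1,0}$ is entirely killed by differentials from total degree $2m$. For $m\ge1$ we obtain

$$\dim H^{2m+1}_{\rm DY}(\mathcal C)=\sum_{\substack{p+q=2m\\ q>0}}s_ps_q-\dim R_{2m}.$$

The dimension of $R_{2m}$ is the sum of $s_ps_q$ over even $p,q\ge0$ with $p+q=2m$. Subtracting leaves the terms with $p,q$ odd, minus $s_{2m}$. This is the formula in Theorem C.

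This dimension is at least $s_1s_{2m-1}-s_{2m}$. That number is positive, because for $d\ge2$ the multiplication map $k[v]_1\otimes k[v]_{2m-1}\to k[v]_{2m}$ is surjective but not injective.

So the positive-degree part of $H^\bullet_{\rm DY}(\mathcal C)$ is infinite-dimensional and lies in odd degrees. Its square lies in positive even degrees and is therefore zero. Hence the algebra is not finitely generated. ∎

## 5. Examples

**The small quantum group.** For $q$ of odd order at least $3$, $u_q(\mathfrak{sl}_2)$ is factorizable (see [FGS, §6.4]). Its non-semisimple blocks, including the principal block, are Morita equivalent to the trivial extension of the Kronecker algebra [Su, X]. That algebra is $B_2$.

For $d=2$ we have $s_n=n+1$, and

$$\sum_{i=1}^m2i\cdot2(m+1-i)=4\binom{m+2}3.$$

This proves Corollary D.

**Roots of unity of even order.** For $q=e^{i\pi/p}$ with $p\ge2$, the algebra underlying the restricted quantum group of $\mathfrak{sl}_2$ carries a factorizable quasi-Hopf structure [CGR]. Its principal block is again Morita equivalent to $B_2$ [Su, X]. So the formulas of Corollary D hold for these quasi-Hopf algebras. Theorem C does not cover the non-braided Hopf structure at $q=i$ studied in [FGS, §6.3].

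**Drinfeld doubles.** The double $D(B_n)$ is factorizable and has principal block $B_{2n}$ [FGS, §6.1]. Theorem C applies with $d=2n$, so every even $d\ge2$ occurs. For instance,

$$\dim H^3_{\rm DY}(D(B_n)\text{-mod})=n(2n-1).$$

The DY cohomology of $B_n$-mod itself is finitely generated [FGS, §6.1]. Finite generation of DY cohomology therefore does not pass to the Drinfeld centre.
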